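\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[bookmarks=false]{hyperref}

\title{Stretched arcs are dense or algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\length}{length}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\D{\mathbb{D}}
\newcommand\E{\mathbb{E}}
\newcommand\hC{\widehat{\mathbb{C}}}
\newcommand\hR{\widehat{\mathbb{R}}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\sH{\mathsf{H}}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
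\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cornonum}{Corollary}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Under a rational map, an analytic arc whose length grows exponentially either has an orbit dense in the Riemann sphere or is mapped into a periodic real algebraic curve, provided the map is not Latt\`es and its Julia set does not lie in a circle. No hyperbolicity is assumed, and there is a version for $C^1$ arcs. For maps whose Julia set is the sphere and whose pullbacks shrink, we deduce exactly when a nice set can have piecewise-smooth boundary. This answers a question of Dobbs for those maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a rational map of degree $d\ge2$ on the Riemann sphere $\hC$, with Julia set $J$. We prove the following dichotomy for the orbits of arcs.

\begin{mainthm}\label{mthmArc}
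Suppose that $f$ is not a Latt\`es map and that $J$ is not contained in a circle. Every stretched smooth arc $\gamma$ has one of the following properties.
\begin{enumerate}
\item The orbit $\bigcup_{n\ge0}f^n(\gamma)$ is dense in $\hC$.
\item Some iterate $f^n(\gamma)$ shares a Cantor set with a mirror of $f$. If $\gamma$ is analytic, then $f^n(\gamma)$ is contained in the mirror.
\end{enumerate}
\end{mainthm}

\begin{dfn}
A \emph{smooth arc} is a $C^1$ embedding $\gamma:[0,1]\to\hC$. It is \emph{stretched} if $\limsup_n\frac1n\log\length(f^n\circ\gamma)>0$, length being spherical. A \emph{mirror} of $f$ is a set $\phi(\hR)$, where $\hR=\R\cup\{\infty\}$ and $\phi$ is a non-constant rational map with
\[
f^p\circ\phi=\phi\circ g
\]
for some $p\ge1$ and some rational map $g$ with real coefficients.
\end{dfn}

A mirror lies in a real algebraic curve and is mapped into itself by $f^p$, so for analytic arcs the two properties exclude each other. Theorem~\ref{mthmArc} makes no assumption on the critical orbits, and $J$ may or may not be the whole sphere.

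We say that $f$ is \emph{shrinking} if, for some $r>0$, the components of $f^{-n}(B(z,r))$ have diameters tending to $0$ as $n\to\infty$, uniformly in $z\in\hC$. This forces $J=\hC$. We say that $f$ is \emph{exponentially shrinking} if the rate is exponential. A non-empty open set $U$ is \emph{nice} if the forward orbit of $\partial U$ never enters $U$.

\begin{mainthm}\label{mthmNice}
For a shrinking map $f$, the following are equivalent.
\begin{enumerate}
\item There is a nice set whose boundary is a non-empty finite union of smooth arcs.
\item Some smooth arc contains no point with a dense orbit.
\item Either $f$ has a mirror, or $f$ is a Latt\`es map induced by a torus map $z\mapsto az+b$ with $a^p\in\R$ for some $p\ge1$.
\end{enumerate}
If $f$ is shrinking and not Latt\`es, an analytic arc contains a point with a dense orbit unless an iterate of the arc lies in a mirror.
\end{mainthm}

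\begin{mainthm}\label{mthmWiggly}
Let $f$ be exponentially shrinking, and suppose that the conditions of Theorem~\ref{mthmNice} fail. Then almost every point of each rectifiable curve has a dense orbit. A non-degenerate continuum whose orbit is not dense has a tangent at none of its points, and its Hausdorff dimension is greater than $1$.
\end{mainthm}

\begin{cornonum}
For $f$ as in Theorem~\ref{mthmWiggly}, every non-degenerate component of the boundary of a nice set is without tangents and has Hausdorff dimension greater than $1$.
\end{cornonum}

When $J=\hC$, exponential shrinking is equivalent to the topological Collet--Eckmann condition \cite{PRS}. It holds for postcritically finite maps without periodic critical points, and for a set of maps of positive measure in each degree \cite{Asp}. Theorem~\ref{mthmWiggly} applies in particular to the invariant Jordan curves of Bonk and Meyer \cite{BM}, and hence to the boundaries of their Markov partitions.

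Our starting point is a paper of Dobbs \cite{Dob}. He proved that, for an exponential map with Julia set $\C$, each piecewise-smooth Jordan curve contains a point with a dense orbit. He asked how regular the boundary of a typical nice set is. He also asked whether any rational maps with $J=\hC$, other than those conjugate to real ones, have nice sets with piecewise-smooth boundary. Theorems~\ref{mthmNice} and~\ref{mthmWiggly} address these two questions. (The analyticity of exponential hairs, also raised in \cite{Dob}, has since been treated by Cui, Huang and Wang \cite{CHW}.) We do not settle the second question for maps which are not shrinking. If such a map has no mirror, Theorem~\ref{mthmArc} says only that smooth arcs in the boundary of a nice set are not stretched.

Theorem~\ref{mthmArc} is a counterpart, in Sullivan's dictionary, of the theorem of Ratner \cite{Rat} and Shah \cite{Shah} that a geodesic plane in a compact hyperbolic $3$-manifold is closed or dense. See \cite{MMO} for infinite volume, and \cite{Bow,Man79} for related results on toral automorphisms. The closest earlier work on rational maps concerns curves which are already known to be invariant. Eremenko \cite{Ere} showed that, for a non-Latt\`es map, an invariant analytic Jordan curve in $J$ comes from a semiconjugacy as above if it contains a repelling periodic point and is not mapped injectively. Mirrors need not lie in circles \cite{Mul,Sun}, although they do for polynomials satisfying our hypotheses \cite{Sun}. Graczyk, Jones and Mihalache \cite{GJM} proved the analogue of the dimension bound in Theorem~\ref{mthmWiggly} for connected Julia sets $J\ne\hC$.

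\begin{example}
Each hypothesis of Theorem~\ref{mthmArc} is needed. Invariant circles in Siegel discs are not stretched, and neither are Yang's smooth degenerate Herman rings \cite{Yang}, which lie in $J$. Under $z\mapsto z^2$, the transcendental arc $t\mapsto\exp(it+t^2)$ is stretched, but its orbit avoids the unit disc. For a Latt\`es map induced by $z\mapsto2z$, there are closed geodesics whose orbits are neither finite nor dense. Finally, a stretched real interval of a real map can be given a smooth bump inside an attracting basin, so containment in a mirror requires analyticity.
\end{example}

The proof of Theorem~\ref{mthmArc} has four parts. First we blow up $\gamma$ to obtain an invariant measure on parametrised leaves of the natural extension, in the spirit of Lyubich and Minsky \cite{LM}; the entropy count over scales is borrowed from \cite{Fur,Hoc}. Second, if two typical backward orbits carry different curves through the same point, a drift argument modelled on \cite{Rat,Lin} fills the sphere. Third, if they carry the same curve, that curve is algebraic and periodic. Here we continue the complexified curve, as in \cite{Ere}, and combine the five islands theorem with a theorem of Levin, as in \cite{DFG}. Unlike those authors, we have no periodic point to start from. Last, we show that $\gamma$ cannot accumulate on the periodic curve without landing on it or becoming dense.

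The last part takes place at a repelling periodic point whose multiplier has a real power. If $f$ has no such point, only the first alternative of Theorem~\ref{mthmArc} occurs.

\section{Proofs}

Derivatives are measured in the spherical metric on $\hC$ and the Euclidean metric on parameter domains. Fix $L\ge2$ with $\|f'\|\le L$. We write $D(z,r)$ for Euclidean discs and $\D=D(0,1)$.

Let $\mu$ be the measure of maximal entropy. It has support $J$, no atoms and continuous local potentials, and $f^*\mu=d\mu$. For a holomorphic map $g$ into $\hC$, the pullback $g^*\mu$ depends continuously on $g$ and vanishes if $g$ is constant.

\begin{lem}\label{lemNormal}
A family of holomorphic maps $g$ from a domain $V$ to $\hC$ is normal in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $g^*\mu(V)\le1/2$ for all $g$ in the family;
\item the maps $\phi\circ g$ form a normal family, for a fixed non-constant rational $\phi$.
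\end{enumerate}
\end{lem}
\begin{proof}
Otherwise Zalcman's lemma gives a non-constant rescaling limit $g_\infty:\C\to\hC$. In case (a), $g_\infty^*\mu(\C)\le1/2$, contrary to Picard's theorem. In case (b), $\phi\circ g_\infty$ is constant.
\end{proof}

Until Theorem~\ref{mthmArc} is proved, $f$ and $\gamma$ satisfy its hypotheses, and $X$ is the closure of the orbit of $\gamma$. We choose coordinates so that $\gamma$ lies in $\C$ and $|\gamma'|=1$.

\begin{lem}\label{lemLevin}
Let $D$ be a disc meeting $J$. Only finitely many holomorphic or antiholomorphic maps $\sigma:D\to\hC$ satisfy $\sigma^*\mu=\mu$.
\end{lem}
\begin{proof}
Levin's theorem \cite{Lev} (see \cite[Theorem~2.1]{DFG}) concerns holomorphic maps $\sigma:D\to\hC$ with $\sigma^{-1}(J)=J\cap D$ and $\sigma^*\mu$ proportional to $\mu$. It states that an infinite normal family of these, without constant limits, exists only if $f$ is a Latt\`es, power or Chebyshev map. Our hypotheses exclude such $f$. The holomorphic solutions of $\sigma^*\mu=\mu$ form a normal family by Lemma~\ref{lemNormal}(a), applied on small discs. Their limits solve the same equation, so are not constant. Hence they are finite in number. For antiholomorphic solutions, precompose with a local inverse of one of them.
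\end{proof}

\medskip

We now describe the space in which blow-ups of $\gamma$ will converge. Let $\cP$ be the set of sequences $\psi=(\psi_n)_{n\ge0}$ of holomorphic maps $\C\to\hC$ with $\|\psi_0'(0)\|=1$ and $\psi_n'(0)\ne0$ for all $n$. Locally uniform convergence of each term makes $\cP$ a Polish space. Put $\Lambda_n(\psi)=1/\|\psi_n'(0)\|$. The continuous map $B:\cP\to\cP$ given by $(B\psi)_l(z)=\psi_{l+1}(\Lambda_1(\psi)z)$ satisfies
\begin{equation}\label{eqB}
(B^n\psi)_l(z)=\psi_{n+l}(\Lambda_n(\psi)z),\qquad
\Lambda_{n+l}(\psi)=\Lambda_n(\psi)\Lambda_l(B^n\psi).
\end{equation}

Call $\psi$ a \emph{frame} if $f\circ\psi_{n+1}=\psi_n$ for all $n$. In that case $\Lambda_n(\psi)=\|(f^n)'(\psi_n(0))\|$. The map $B$ is injective on frames, and we denote its inverse by $T$. The frame $T^m\psi$ is defined whenever $\lambda_m(\psi):=\|(f^m)'(\psi_0(0))\|$ is non-zero, and
\begin{equation}\label{eqT}
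(T^m\psi)_l(z)=f^{m-l}\circ\psi_0(z/\lambda_m(\psi))\qquad(l\le m).
\end{equation}

A frame is \emph{recurrent} if $B^n\psi\to\psi$ along some sequence of $n\to\infty$. Along that sequence, by \eqref{eqB}, $\psi_n$ is univalent on $D(0,c\Lambda_n)$ for some $c>0$, and the image contains a fixed disc about $\psi_0(0)$.

\begin{lem}\label{lemPast}
Let $\psi$ be a recurrent frame with $\psi_0(0)\in J$. If $\tilde\psi$ is a frame and $\tilde\psi_0=\psi_0$, then $\tilde\psi=\psi$.
\end{lem}
\begin{proof}
There are $n_j\to\infty$ and a disc $D$ about $\psi_0(0)$ on which each $\psi_{n_j}$ has an inverse branch $\theta_j$. The maps $\sigma_j=\tilde\psi_{n_j}\circ\theta_j$ satisfy $f^{n_j}\circ\sigma_j=f^{n_j}$, so $\sigma_j^*\mu=\mu$. By Lemma~\ref{lemLevin}, there is $i$ such that $\sigma_j=\sigma_i$ for infinitely many $j>i$. For these $j$ we have $f^{n_i}\circ\sigma_j=f^{n_i}$, which says that $\tilde\psi_{n_j-n_i}\circ\theta_j=\psi_{n_j-n_i}\circ\theta_j$. Thus $\tilde\psi_n=\psi_n$ for arbitrarily large $n$, and so for all $n$.
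\end{proof}

We say that a frame $\psi$ is \emph{traced} if there are $k_j\to\infty$ and real affine maps $\alpha_j$ such that, for every $n$, the curves $f^{k_j-n}\circ\gamma\circ\alpha_j$ converge to $\psi_n$ in $C^1$ on compact subsets of $\R$. Then $\psi_n(\R)\subset X$ for all $n$, and $B\psi$ is also traced.

\begin{prop}\label{propMeasure}
There is an ergodic $B$-invariant probability measure $\nu$ on frames such that:
\begin{enumerate}[label=(\alph*)]
\item almost every frame is traced;
\item $\chi:=\int\log\Lambda_1\,d\nu>0$;
\item every set of full measure contains frames $\psi,\hat\psi$ for which there are $t,a>0$ with $\hat\psi_n(z)=\psi_n(t+az)$ for all $n$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: an exponentially large set.} For a dyadic interval $I\subset[0,1]$ with midpoint $c_I$, let $m(I)=\mu(D(\gamma(c_I),|I|))$. Nested intervals give nested discs. Given $N$, call $I$ \emph{active} if $m(I)>d^{-N}/2$ and $|I|>L^{-N}$. Call the maximal inactive intervals \emph{cells}.

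The length of $f^N\circ\gamma$ on a cell $I$ is bounded independently of $N$ and $I$. This is clear if $|I|\le L^{-N}$. Otherwise it follows from Lemma~\ref{lemNormal}(a), applied to the maps $z\mapsto f^N(\gamma(c_I)+|I|z)$ on $\D$. As $\gamma$ is stretched, the number of cells is exponentially large along a sequence of $N$.

Cells are longer than $L^{-N}/2$. So all but two of them lie in one of $O(N)$ dyadic intervals $W$ with $\dist(W,\{0,1\})=|W|$. Hence there is $\beta>0$ such that, for infinitely many $N$, some such $W$ contains at least $2^{\beta N}$ cells. We consider only these $N$, taken large. Let $E$ be the set of midpoints of the cells in $W$ and $\omega$ the uniform probability on $E$. Let $\omega_I$ be its normalised restriction to $I$. A dyadic interval containing two points of $E$ is active. The \emph{level} of $I\subset W$ is $\log_2(|W|/|I|)$; active intervals have level at most $N\log_2L$.

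\emph{Step 2: a compact family of blow-ups.} Put $A=8\beta^{-1}\log_2d$. Call an active $I\subset W$ \emph{regular} if $m(I')\le2^{Ai}m(I)$ whenever $I'$ is dyadic, $I\subset I'\subset W$ and $|I'|=2^i|I|$.

Each $x\in E$ lies in at most $\beta N/4$ active intervals in $W$ which are not regular. To see this, take the deepest irregular level $j$ at $x$, with a witness $i$, and remove the block of levels $(j-i,j]$. Repeat with the remaining levels. The blocks are disjoint and cover the irregular levels, and $-\log_2m$ increases by more than $Ai$ across a block of length $i$. Its total increase is at most $\log_2(2d^N)\le A\beta N/4$.

For a regular $I$ of level at least $\sqrt N$, define $k(I)\le N$ by $d^{-1}<d^{k(I)}m(I)\le1$, and put
\[
g_I(z)=f^{k(I)}(\gamma(c_I)+|I|z).
\]
Since $\mu$ has no atoms, $k(I)\to\infty$ as $N\to\infty$. For each $R\ge1$, once $N$ is large, regularity gives
\begin{equation}\label{eqGrowth}
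g_I^*\mu(\D)>d^{-1},\qquad g_I^*\mu(D(0,R))\le(4R)^A.
\end{equation}
Thus $g_I$ is the composite of a fixed iterate of $f$ with a map satisfying Lemma~\ref{lemNormal}(a) on $D(0,R)$. So the closure $\cG$ of the set of all $g_I$, for all $N$, is compact. By \eqref{eqGrowth} it contains no constants.

Let $M$ bound the number of critical points in $\overline\D$ of the maps in $\cG$. By Hurwitz's theorem, for each $\delta>0$, the norm $\|g'(\zeta)\|$ is bounded above and below when $g\in\cG$, $|\zeta|\le1/2$ and $\zeta$ is at distance at least $\delta$ from these critical points.

\emph{Step 3: many pairs of points.} Put $\eta=\beta/(4\log_2L)$, and fix an integer $s$ with $1+\log_2(2M+3)\le\eta s/2$. Divide each $I$ into $2^s$ equal \emph{parts}, and let $\sH(I)\le s$ be the entropy, in base $2$, of $\omega_I$ with respect to this partition. Let $j_0=\lceil\sqrt N\,\rceil$, and let $\sH_j\le j$ be the entropy of $\omega$ with respect to the intervals of level $j$. Then
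\[
\sum_{\operatorname{level}(I)\ge j_0}\omega(I)\sH(I)=\sum_{j\ge j_0}(\sH_{j+s}-\sH_j)\ge s(\beta N-j_0-s).
\]
Inactive intervals contribute nothing to the sum. Irregular intervals contribute at most $s\beta N/4$, and so do the active intervals with $\sH(I)\le\eta s$. Call the remaining intervals \emph{rich}. For large $N$,
\begin{equation}\label{eqRich}
\sum_{I\text{ rich}}\omega(I)\ge\beta N/4.
\end{equation}

If $I$ is rich and $Q$ is a union of at most $2M+3$ parts, then
\[
\eta s<\sH(I)\le1+\log_2(2M+3)+s\,\omega_I(I\setminus Q),
\]
so $\omega_I(I\setminus Q)\ge\eta/2$. For $x\in I$ write $\zeta(x)=(\gamma(x)-\gamma(c_I))/|I|$. Let $Q_I$ be the set of $x\in I$ for which $\zeta(x)$ is within $2^{-s-2}$ of a critical point of $g_I$ in $\overline\D$. As $\gamma$ is almost isometric on $I$, the set $Q_I$ is covered by $2M$ parts. It follows that
\[
\Pi_I=\{(x,\hat x)\in(I\setminus Q_I)^2:\hat x-x\ge2^{-s}|I|\}
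\]
has $\omega_I\times\omega_I$-measure at least $\eta^2/8$.

\emph{Step 4: passing to the limit.} When $\ell=\|(f^k\circ\gamma)'(x)\|$ is non-zero, define $\psi^{x,k}\in\cP$ by
\[
\psi^{x,k}_n(z)=f^{\max(k-n,0)}\bigl(\gamma(x)+\gamma'(x)z/\ell\bigr).
\]
Then $B\psi^{x,k}=\psi^{x,k-1}$ for $k\ge1$. Call $(x,k)$ \emph{marked} if $x\in E\cap I\setminus Q_I$ and $k=k(I)$ for some rich $I$. In that case $\ell|I|=\|g_I'(\zeta(x))\|$ is bounded above and below, so a marked pair arises from boundedly many $I$. Also
\[
\psi_0^{x,k}(z)=g_I\bigl(\zeta(x)+\gamma'(x)z/(\ell|I|)\bigr).
\]
By Lemma~\ref{lemNormal}(b), the marked $\psi^{x,k}$ lie in a compact set $\cK\subset\cP$. Any limit $\psi$ of them as $N\to\infty$ is a frame. It is traced, because $\gamma$ is $C^1$, $\ell\to\infty$ and $\ell\dist(x,\{0,1\})\to\infty$. By \eqref{eqGrowth}, it satisfies
\begin{equation}\label{eqPoly}
\psi_0^*\mu(D(0,R))=O(R^A)\qquad(R\to\infty).
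\end{equation}
These properties are preserved by $B$.

Let $\nu_{N,i}$ be the sum of the masses $\omega(\{x\})/N$ placed at $\psi^{x,k}$, over the pairs $(x,k)$ such that $(x,k+l)$ is marked for some $0\le l\le i$. For $N$ large, this measure has mass at most $2$ and lives on the compact set $\bigcup_{l\le i}B^l\cK$. Both $\nu_{N,i}$ and $B_*\nu_{N,i}$ are at most $\nu_{N,i+1}$. Along a subsequence, $\nu_{N,i}\to\nu_i$ for every $i$. The finite measure $\nu_\infty=\sup_i\nu_i$ satisfies $B_*\nu_\infty\le\nu_\infty$, so it is invariant. It is carried by traced frames satisfying \eqref{eqPoly}.

Almost every frame $\psi$ is recurrent. Choose $R$ with $\psi_0^*\mu(D(0,R))>0$. Along the recurrence times,
\[
\psi_0^*\mu(D(0,\Lambda_nR))=d^n(B^n\psi)_0^*\mu(D(0,R))\ge c\,d^n
\]
for some $c>0$. With \eqref{eqPoly} and Birkhoff's theorem, this gives $\lim\frac1n\log\Lambda_n\ge A^{-1}\log d$ almost everywhere. So almost every ergodic component of $\nu_\infty$ satisfies (a) and (b).

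Let $\rho_N$ be the sum, over rich $I$, of the images of $N^{-1}\omega(I)(\omega_I\times\omega_I)|_{\Pi_I}$ under $(x,\hat x)\mapsto(\psi^{x,k(I)},\psi^{\hat x,k(I)})$. By \eqref{eqRich} its mass is at least $\beta\eta^2/32$. Its marginals are at most $C\nu_{N,0}$, for a constant $C$. A limit $\rho$ is therefore non-zero, with marginals at most $C\nu_\infty$. Since $\gamma$ is $C^1$ and $\ell(\hat x-x)$ is bounded above and below, $\rho$ is carried by pairs $(\psi,\hat\psi)$ related as in (c).

For such a pair, $B^n\hat\psi$ is obtained from $B^n\psi$ by the substitution $z\mapsto t/\Lambda_n(\psi)+a_nz$, where $a_n>0$ is fixed by the normalisation. Thus the distance between $B^n\psi$ and $B^n\hat\psi$ tends to $0$ along the times at which $B^n\psi$ lies in any given compact set. For a typical $\psi$, such times have density as close to $1$ as we wish. Hence $\psi$ and $\hat\psi$ are generic for the same ergodic component, $\rho$-almost surely. Disintegrating $\rho$ over the ergodic components, we find a component $\nu$ satisfying (a) and (b), together with a non-zero measure on such pairs whose marginals are at most $C\nu$. This gives (c).
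\end{proof}

Fix $\nu$. Almost surely, $\frac1n\log\Lambda_n$ and $\frac1n\log\lambda_n$ tend to $\chi$. In particular $\psi_0(0)\in J$.

Let $\xi(\psi)$ be the unit tangent vector $\psi_0'(0)$ at the point $\psi_0(0)$. Note that $\xi(\psi)$ is a function of $\xi(B\psi)$. Let $\nu_\psi$ be the conditional measure of $\nu$ on the fibre of $\xi$ through $\psi$. Choosing $\psi$ according to $\nu$, and then $\tilde\psi$ according to $\nu_\psi$, gives a pair of \emph{siblings}. Their joint law is symmetric, and both marginals are $\nu$.

\begin{lem}\label{lemSiblings}
With positive probability, siblings satisfy $\psi_1(0)\ne\tilde\psi_1(0)$.
\end{lem}
\begin{proof}
Write $x_n=\psi_n(0)$ and suppose instead that $x_1$ is a function of $\xi(\psi)$. Trivialise the unit tangent bundle measurably, so that $\xi(B^n\psi)=(x_n,v_n)$ with $v_n$ in the unit circle. Then $v_0=c(x_1)v_1$ with $|c|=1$. For $l\in\Z$, invariance gives
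\[
\|\E(v_0^l\mid x_1)\|_2=\|\E(v_1^l\mid x_1)\|_2=\|\E(v_0^l\mid x_0)\|_2.
\]
As $x_0=f(x_1)$, the function $\E(v_0^l\mid x_0)$ is an orthogonal projection of $\E(v_0^l\mid x_1)$, so the two are equal. Thus $v_0$ and $x_1$ are conditionally independent given $x_0$, and $x_1$ is a function of $x_0$ alone. In other words, $f$ is invertible modulo the law $\pi$ of $x_0$.

By a theorem of Ma\~n\'e \cite{Man88} (see also \cite[Chapter~11]{PU}), an ergodic measure of positive entropy for a rational map has a countable one-sided generator of finite entropy. Invertibility therefore forces $\pi$ to have entropy zero.

Take finite partitions of $\hC$ with mesh tending to $0$, for each of which the $r$-neighbourhood of the boundary has $\pi$-measure $O(r)$. They can be built from discs with typical radii. Take a typical pair $\psi,\hat\psi$ from Proposition~\ref{propMeasure}(c), and put $\hat x_n=\psi_n(t)$. Let $n_j$ be the times at which $B^n\psi$ visits a compact set of positive measure. By \eqref{eqB}, the distance between $x_{n_j}$ and $\hat x_{n_j}$ is comparable to $1/\Lambda_{n_j}$ for large $j$; in particular it is non-zero. As $n_{j+1}/n_j\to1$ and $f$ is Lipschitz, the distance between $x_n$ and $\hat x_n$ tends to $0$ exponentially.

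By the Borel--Cantelli lemma, for each of our partitions, $x_n$ and $\hat x_n$ lie in the same atom for all large $n$. Since the entropy is zero, the atom of $x_n$ is determined, on a set of full measure, by the atoms of $x_{n+1},x_{n+2},\dots$. So $x_n$ and $\hat x_n$ lie in the same atom for every $n$ and every partition. Hence $x_n=\hat x_n$ for all $n$, a contradiction.
\end{proof}

\medskip

For siblings $\psi,\tilde\psi$, consider the germ $H=\psi_0^{-1}\circ\tilde\psi_0$ at $0$. It has the form $H(z)=z+O(z^2)$. We say that the siblings are \emph{aligned} if $H$ has real coefficients, that is, if $\psi_0(\R)$ and $\tilde\psi_0(\R)$ give the same germ of curve. The next proposition is the drift argument.

\begin{prop}\label{propDrift}
If siblings fail to be aligned with positive probability, then $X=\hC$.
\end{prop}
\begin{proof}
For a frame $\psi$, let
\[
S(\psi)=\{s\in\R:\psi_n(\R+is)\subset X\text{ for all }n\ge0\}.
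\]
This set is closed and almost surely contains $0$. As $f(X)\subset X$, we have $S(B\psi)=S(\psi)/\Lambda_1(\psi)$. Give the closed subsets of $\R$ the compact metrisable topology of Kuratowski convergence. Then $S$ is upper semicontinuous, hence Borel.

We shall show that $S(\psi)\supset\eps[0,\infty)$ almost surely, for each $\eps=\pm1$. Then $X$ contains $\psi_0(\C)$, which is dense. The event in question is invariant, so by ergodicity it suffices to contradict the assumption that it is null. Fix $\eps$ and make this assumption.

\emph{Choice of sets.} For siblings which are not aligned, let $k\ge2$ be the index of the first non-real coefficient of $H$, and let $c$ be the imaginary part of that coefficient. Exchanging the siblings inverts $H$, which preserves $k$ and changes the sign of $c$. So there are $k\ge2$, numbers $q,r>0$ and a set $\cA$ of positive measure with the following property. For $\psi\in\cA$, with $\nu_\psi$-probability at least $q$,
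\begin{equation}\label{eqGood}
|H|\le1\text{ on }D(0,r),\qquad H\text{ has index }k,\qquad\eps c\ge r.
\end{equation}
(The first condition includes that $H$ extends holomorphically to the disc.) Shrinking $\cA$, we may suppose that $\Lambda_n\ge e$ on $\cA$ for all $n\ge n_0$.

By Lusin's theorem, there is a compact set $K$ of frames, of measure as close to $1$ as we like, on which $S$ is continuous. By Poincar\'e recurrence and our assumption, we can require of each $\theta\in K$ that $0\in S(\theta)$, that $\Lambda_n(\theta)\to\infty$, that $S(B^n\theta)\to S(\theta)$ along a subsequence, and that $S(\theta)\not\supset\eps[0,\infty)$. As $S(B^n\theta)=S(\theta)/\Lambda_n(\theta)$, it follows that
\begin{equation}\label{eqNoAP}
S(\theta)\not\supset\tau\N\qquad\text{whenever }\theta\in K\text{ and }\eps\tau>0.
\end{equation}
Let
\[
K_*=\{\theta\in K:\nu_{B^l\theta}(B^lK)>1-q\text{ for all }l\ge0\}.
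\]
The function $\theta\mapsto\nu_{B^l\theta}(B^lK)$ is the conditional probability of $K$ given $\xi\circ B^l$. These functions form a martingale in $l$, so Doob's inequality gives $1-\nu(K_*)\le(1+1/q)(1-\nu(K))$.

\emph{Choice of times.} Take $\psi,\hat\psi,t,a$ as in Proposition~\ref{propMeasure}(c), with both frames typical for the ergodic averages used below. Write $\Lambda_n=\Lambda_n(\psi)$ and $w_n=\Lambda_n^{1-k}$, and let $j(n)=\lfloor-\log w_n\rfloor$. Then $j(n)\sim(k-1)\chi n$. On the set of $n$ with $B^n\psi\in\cA$, the map $j$ is at most $n_0$-to-one, by \eqref{eqB}. So the image of this set under $j$ has lower density at least $\nu(\cA)/(n_0(k-1)\chi)$, a bound independent of $K$.

For $j\ge1$, let $m_j$ be the least $m$ with $\lambda_m(\psi)\ge e^j$. Then $\lambda_{m_j}(\psi)\le Le^j$ and $m_j\sim j/\chi$, and $j\mapsto m_j$ is at most $(1+\log L)$-to-one. So the set of $j$ with $T^{m_j}\psi\notin K_*$ has upper density at most $(1+\log L)(1-\nu(K_*))/\chi$. The same holds for $\hat\psi$.

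If $K$ was chosen large enough, we obtain a sequence of triples $(n,m,\hat m)$ tending to infinity such that
\[
B^n\psi\in\cA,\qquad T^m\psi\in K_*,\qquad T^{\hat m}\hat\psi\in K,
\]
and such that $\lambda_m(\psi)w_n$ and $\lambda_{\hat m}(\hat\psi)w_n$ are bounded above and below.

For each triple, apply the definition of $K_*$ to $T^m\psi$, with $l=n+m$. It shows that $B^n\psi$ has a sibling $\theta$ which satisfies \eqref{eqGood} and has $T^{n+m}\theta\in K$. Put $\tilde\psi=T^n\theta$; this frame depends on $n$. Then $T^m\tilde\psi\in K$ and
\[
\tilde\psi_0=\psi_0\circ h_n\ \text{ on }D(0,r\Lambda_n),\qquad h_n(z)=\Lambda_nH(z/\Lambda_n).
\]
Pass to a subsequence along which $c\to c_\infty$,
\[
T^m\psi\to\psi^\infty\in K,\quad T^{\hat m}\hat\psi\to\hat\psi^\infty\in K,\quad
\lambda_m(\psi)w_n\to\kappa,\quad\lambda_{\hat m}(\hat\psi)w_n/a\to\hat\kappa.
\]

\emph{The drift.} We have $\lambda_m(\tilde\psi)=\lambda_m(\psi)$ and $\lambda_mh_n(z/\lambda_m)\to z$. So \eqref{eqT} shows that $T^m\tilde\psi\to\psi^\infty$ too. Put $S_\infty=S(\psi^\infty)/\kappa$. Since $S$ is continuous on $K$ and $S(\hat\psi)=S(\psi)/a$,
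\begin{equation}\label{eqSame}
S(\psi)/w_n\to S_\infty,\qquad S(\tilde\psi)/w_n\to S_\infty,\qquad S(\hat\psi^\infty)=\hat\kappa S_\infty.
\end{equation}

By \eqref{eqGood}, $h_n$ tends to the identity locally uniformly, and for bounded real $u$,
\[
\Im h_n(u)=c\,w_nu^k+O(w_n/\Lambda_n).
\]
Choose real $u_n\to t$ with $\Re h_n(u_n)=t$, and put $\tau=c_\infty t^k$, so that $\eps\tau>0$. Then, locally uniformly,
\[
\bigl(h_n(u_n+w_nz)-t\bigr)/w_n\to z+i\tau.
\]

Let $s\in S_\infty$ and $u\in\R$. By \eqref{eqSame} there are $s_n\to s$ with $w_ns_n\in S(\tilde\psi)$. So $X$ contains
\[
\tilde\psi_0\bigl(u_n+w_n(u+is_n)\bigr)=\psi_0(t+w_nz_n)=\hat\psi_0(w_nz_n/a),
\]
where $z_n\to u+i(s+\tau)$. Fix $l$, apply $f^{\hat m-l}$ and pass to the limit using \eqref{eqT}. This gives $\hat\psi^\infty_l(\hat\kappa(u+i(s+\tau)))\in X$. As $u$ and $l$ are arbitrary, $\hat\kappa(s+\tau)\in S(\hat\psi^\infty)$, so $s+\tau\in S_\infty$ by \eqref{eqSame}.

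Thus $S_\infty+\tau\subset S_\infty$. Since $0\in S_\infty$, we get $S(\psi^\infty)\supset\kappa\tau\N$, contradicting \eqref{eqNoAP}.
\end{proof}

\medskip

For the rest of the proof of Theorem~\ref{mthmArc}, we may assume that siblings are almost surely aligned. We complexify the curves $\psi_n(\R)$. For a map $g$, write $\bar g(z)=\overline{g(\bar z)}$, and let $\bar\mu$ be the image of $\mu$ under conjugation. Put
\[
F=(f,\bar f),\qquad\Psi_n=(\psi_n,\bar\psi_n):\C\to\hC^2,\qquad\iota(z,w)=(\bar w,\bar z).
\]
Then $F\circ\Psi_{n+1}=\Psi_n$, the involution $\iota$ commutes with $F$, and $\iota\circ\Psi_n(z)=\Psi_n(\bar z)$.

Let $\cO$ be the set of irreducible germs of analytic curves at points of $\hC^2$. Local normalisations make $\cO$ a disjoint union of Riemann surfaces, with a holomorphic projection $\Phi=(\phi,\phi^\sharp):\cO\to\hC^2$. Every non-constant holomorphic map from a Riemann surface to $\hC^2$ has a unique lift to $\cO$. In particular, $F$ induces a holomorphic map $P:\cO\to\cO$ with $\Phi\circ P=F\circ\Phi$. Likewise $\iota$ induces an antiholomorphic involution of $\cO$, still written $\iota$, which commutes with $P$. Note that $\phi^\sharp$ is the complex conjugate of $\phi\circ\iota$.

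Let $G_n$ be the lift of $\Psi_n$, and $R_n=R_n(\psi)$ the component of $\cO$ containing its image. Then
\[
P\circ G_{n+1}=G_n,\qquad\iota\circ G_n(z)=G_n(\bar z).
\]
Since $R_n$ receives a non-constant map from $\C$, it is a sphere, a plane, a punctured plane or a torus. The map $P:R_{n+1}\to R_n$ is at most $d^2$-to-one. Indeed, this holds over germs based away from the critical values of $F$, these germs are dense in $R_n$, and $P$ is open. Aligned siblings satisfy $\tilde\Psi_0=\Psi_0\circ H$ near $0$. So they have the same $R_0$, and $\tilde G_0=G_0\circ H$ near $0$.

We shall use the measurability of two sets of frames. Each is the projection of a Borel subset of a Polish space, and so is universally measurable.

\begin{lem}\label{lemNotInj}
Almost surely, none of the maps $G_n$ is injective.
\end{lem}
\begin{proof}
The map $G_0$ fails to be injective exactly when there are non-constant holomorphic maps $\alpha_1,\alpha_2:\D\to\C$ with $\alpha_1(0)\ne\alpha_2(0)$ and $\Psi_0\circ\alpha_1=\Psi_0\circ\alpha_2$. This is a measurable condition. If $G_0$ is injective, so is $G_1$. By ergodicity, it suffices to exclude that $G_0$ is almost surely injective.

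If $G_0$ is injective, $R_0$ is a plane or a sphere. In the second case $\psi_0$ would be rational, which is impossible because $\psi_0=f^n\circ\psi_n$ for every $n$. So $G_0$ is an isomorphism onto $R_0$. For typical siblings, $H=G_0^{-1}\circ\tilde G_0$ is then affine, hence the identity. Thus $\tilde\psi_0=\psi_0$, and $\tilde\psi=\psi$ by Lemma~\ref{lemPast}. This contradicts Lemma~\ref{lemSiblings}.
\end{proof}

\begin{lem}\label{lemSphere}
Almost surely, every $R_n$ is a sphere.
\end{lem}
\begin{proof}
Let $\psi$ be typical. The maps $\psi_l$, and hence the maps $G_l$, are injective on discs with radii tending to infinity along a subsequence. If $P:R_{l+1}\to R_l$ were injective for all $l\ge n$, then $G_n=P^{l-n}\circ G_l$ would be injective. So, by Lemma~\ref{lemNotInj}, infinitely many of these maps $P$ are not injective.

A finite-to-one holomorphic map between surfaces of our four types extends over the punctures. So a sphere can only map to a sphere, a torus to a torus or a sphere, a plane to a plane or a sphere, and a punctured plane to anything but a torus. Hence the type of $R_n$ is constant for large $n$, and if this type is the sphere we are done.

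Suppose it is not. Then for suitable $l>n$, the map $Q=P^{l-n}:R_l\to R_n$ has degree $e$ as large as we like. It is a covering of tori, a monomial or a polynomial. There are a domain $V\subset R_l$ and $e$ distinct holomorphic maps $\tau:V\to R_l$ with $Q\circ\tau=Q$. In the first two cases, take $V=R_l$ and the deck transformations. In the third, take for $V$ a neighbourhood of infinity, in which $Q$ is the $e$-th power of a conformal coordinate. In this third case $\phi$ and $\phi^\sharp$ are transcendental on $R_l$. For if one were rational, so would be the other, by the symmetry $\iota$; then $\Phi$ would extend to infinity and $R_l$ would be compact.

Fix five discs $D_1,\dots,D_5$ meeting $J$, with disjoint closures. Let $M$ bound the number of maps given by Lemma~\ref{lemLevin} for each of them. The Ahlfors five islands theorem (see \cite{Ber}) states that a transcendental meromorphic function on $\C$ maps some domain, lying outside any prescribed compact set, conformally onto one of the $D_i$. Applying it on the universal cover of $R_l$, we get an inverse branch $\theta:D_i\to V$ of $\phi$.

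For each $\tau$, the map $\sigma=\phi\circ\tau\circ\theta$ satisfies
\[
f^{l-n}\circ\sigma=\phi\circ Q\circ\tau\circ\theta=\phi\circ Q\circ\theta=f^{l-n},
\]
so $\sigma^*\mu=\mu$. There are therefore at most $M$ possibilities for $\phi\circ\tau$. Using $\bar f$ and the conjugate discs, there are at most $M$ possibilities for $\phi^\sharp\circ\tau$. These two maps determine $\tau$, by uniqueness of lifts. Thus $e\le M^2$, a contradiction.
\end{proof}

\begin{lem}\label{lemPeriodic}
The measure $\phi^*\mu$ on $R_0$ is almost surely $\iota$-invariant. Moreover, outside a null set, $R_0(\psi)$ takes only countably many values.
\end{lem}
\begin{proof}
On the sphere $R_0$, the rational maps $\phi$ and $\phi^\sharp$ have the same degree. So the measures $\phi^*\mu$ and $(\phi^\sharp)^*\bar\mu=\iota^*\phi^*\mu$ have the same mass. Their difference is $dd^cu$ for a continuous function $u$, unique up to a constant. Put $\osc(\psi)=\max u-\min u$.

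This function is measurable. Indeed, $\osc(\psi)\le c$ exactly when $\Psi_0=(\phi_1,\phi_2)\circ G$ for a meromorphic $G$ and rational maps $\phi_1,\phi_2$ of equal degree, such that the potential of $\phi_1^*\mu-\phi_2^*\bar\mu$ has oscillation at most $c$. The oscillation depends continuously on $(\phi_1,\phi_2)$ and does not depend on the factorisation chosen.

The pullback under $P:R_1\to R_0$ of the difference of our two measures is $d$ times the corresponding difference on $R_1$. Hence $\osc(\psi)=d\,\osc(B\psi)$. By Poincar\'e recurrence, $\osc=0$ almost everywhere, which is the first claim.

Let $\theta$ be the local inverse of $\phi$ sending $\psi_0(0)\in J$ to $G_0(0)$. The antiholomorphic map $\sigma=\phi\circ\iota\circ\theta$ satisfies $\sigma^*\mu=\mu$. It determines $R_0$, because $\Phi\circ\theta(z)=(z,\overline{\sigma(z)})$. Applying Lemma~\ref{lemLevin} to a countable base of discs proves the second claim.
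\end{proof}

For each of these countably many values $R$, the event $R_0(\psi)=R$ is the closed condition $\Psi_0(\C)\subset\Phi(R)$. By Poincar\'e recurrence, almost every $\psi$ has a sequence of times $n\to\infty$ with
\begin{equation}\label{eqReturn}
B^n\psi\to\psi,\qquad R_n=R_0.
\end{equation}

Using Lemma~\ref{lemSiblings}, fix typical siblings $\psi,\tilde\psi$ with $\psi_1(0)\ne\tilde\psi_1(0)$. Let $R$ be their common surface $R_0$. By \eqref{eqReturn}, $R$ is periodic under $P$, say with period $p$. The involution $\iota$ of $R$ fixes $G_0(\R)$ pointwise. So we can identify $R$ with $\hC$ in such a way that $\iota$ is complex conjugation and $y=G_0(0)=\tilde G_0(0)$ is finite. Then $g=P^p|_R$ is a real rational map and $f^p\circ\phi=\phi\circ g$. Thus
\[
\Gamma=\phi(\hR)
\]
is a mirror.

\medskip

It remains to relate $\gamma$ itself to $\Gamma$. We first find a horseshoe in $\Gamma$. A holomorphic map is called \emph{real} if it commutes with complex conjugation.

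\begin{lem}\label{lemHorse}
There are a simply connected domain $\Omega\ni0$ symmetric about $\R$, a number $\lambda>1$, an integer $q\ge1$ and a holomorphic map $\Theta:\C\to\hC$, univalent on $\Omega$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item There are real univalent maps $a_0,a_1:\Omega\to\Omega$, increasing on $\Omega\cap\R$ and with disjoint relatively compact images, such that $a_0(z)=z/\lambda$ and $f^q\circ\Theta\circ a_i=\Theta$.
\item The map $a_1$ is not affine.
\item $\Theta(\Omega\cap\R)\subset\Gamma$, and $\Omega\cap\Theta^{-1}(J)$ is symmetric about $\R$.
\item Over each compact interval in $\Omega\cap\R$ there are graphs $\{u+iy_j(u)\}$, with $y_j\to0$ in $C^1$, which $\Theta$ maps into iterates $f^{k_j}(\gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Delta$ be a small disc centred at $y$, on which $\phi$ is univalent and the local inverses of $G_0$ and $\tilde G_0$ are defined. Along the times \eqref{eqReturn}, the maps $z\mapsto G_n(\Lambda_nz)$ form a normal family by Lemma~\ref{lemNormal}(b). Any limit is a lift of $\Psi_0$, so equals $G_0$. As $\Lambda_n\to\infty$, it follows that $G_n\to y$ locally uniformly.

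So for some large $n$, the map $G_n\circ G_0^{-1}$ is a real inverse branch of $P^n$ which sends $\Delta$ to a relatively compact subset of $\Delta$. The same holds for $\tilde G_{\tilde n}\circ\tilde G_0^{-1}$, for some $\tilde n$. Put
\[
b_0=(G_n\circ G_0^{-1})^{2\tilde n},\qquad b_1=(\tilde G_{\tilde n}\circ\tilde G_0^{-1})^{2n},\qquad q=2n\tilde n.
\]
Both maps are inverse branches of $P^q$, increasing on the real axis. They are distinct, since $\phi\circ P^{q-1}$ sends $b_0(y)$ to $\psi_1(0)$ and $b_1(y)$ to $\tilde\psi_1(0)$. Hence their images are disjoint.

Let $\varphi:\Delta\to\Omega$ be a real Koenigs coordinate for $b_0$. Put $a_i=\varphi\circ b_i\circ\varphi^{-1}$ and $\Theta=\phi\circ\varphi^{-1}$, scaling $\varphi$ so that $\|\Theta'(0)\|=1$. Extend $\Theta$ to $\C$ by $\Theta(\lambda z)=f^q\circ\Theta(z)$. This gives (a). Property (c) follows from Lemma~\ref{lemPeriodic}, since $\phi^*\mu$ has support $\phi^{-1}(J)$. Property (d) holds because $\psi$ is traced.

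The maps $\Theta\circ a_0^l$, placed in positions $ql$, determine a frame which is periodic under $B$ and based at the repelling periodic point $\Theta(0)$. If $a_1$ were affine, the maps $\Theta\circ a_1^l$ would determine a second frame with the same initial term. Lemma~\ref{lemPast} would give $\Theta\circ a_1=\Theta\circ a_0$, contradicting the univalence of $\Theta$ on $\Omega$.
\end{proof}

Let $\cC\subset\Omega\cap\R$ be the Cantor set generated by $a_0$ and $a_1$. By a \emph{word} we mean a finite composition of these two maps.

\begin{prop}\label{propIsolation}
Either some iterate of $\gamma$ contains $\Theta(\cC)$, or $X=\hC$.
\end{prop}
\begin{proof}
Suppose that no iterate contains $\Theta(\cC)$. Let $Y=\Omega\cap\Theta^{-1}(X)$. This set is closed in $\Omega$, and $b^{-1}(Y)\subset Y$ for every word $b$. Put
\[
S=\{s\in\R:\Theta(\R+is\lambda^n)\subset X\text{ for all }n\in\Z\}.
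\]
Then $S$ is closed and $\lambda S=S$. Blowing up at $0$ with the relation $\Theta(\lambda z)=f^q\circ\Theta(z)$ gives the following principle.
\begin{quote}
$(*)$\quad Suppose that $Y$ contains the graphs of functions $v_j$ over a fixed interval about $0$, with $v_j\to0$ in $C^1$. If $n_j\to\infty$ and $\lambda^{n_j}v_j(0)\to s$, then $s\in S$.
\end{quote}

We first show that $S$ contains a non-zero point. Take $y_j$ from Lemma~\ref{lemHorse}(d), over an interval containing $\cC$ in its interior. By assumption there are $u_j\in\cC$ with $y_j(u_j)\ne0$. For each length $l$ there is a unique word $b$ of length $l$ with $u_j\in b(\cC)$. Its derivative at $b^{-1}(u_j)$ tends to $0$ as $l\to\infty$, and successive ratios are bounded below by a constant $c_0>0$.

Given a small $\delta>0$, for large $j$ we can therefore choose a word $b_j$ and $z_j\in\cC$ with
\[
b_j(z_j)=u_j,\qquad c_0\delta\le|y_j(u_j)|/b_j'(z_j)\le\delta.
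\]
The real univalent maps $(b_j-u_j)/b_j'(z_j)$ on $\Omega$ are normalised at points of $\cC$, so by Koebe's theorem they lie in a compact family independent of $\delta$. Along a subsequence they converge to a map $b_\infty$. Under the same rescalings, the graphs of the $y_j$ converge to a line $\R+is$ with $c_0\delta\le|s|\le\delta$. Hence $Y\supset b_\infty^{-1}(\R+is)$. This set does not meet $\R$. As $\delta\to0$, it contains graphs over a fixed interval about $0$ which tend to $0$ in $C^1$. So $(*)$ provides a non-zero point of $S$.

Now let $s\in S$ and let $b$ be a word. Then $Y\supset b^{-1}(\R+is\lambda^{-n})$. Near $0$, this set is a graph whose height at $0$ is $(1+o(1))s\lambda^{-n}/b'(0)$. By $(*)$, $s/b'(0)\in S$.

The numbers $c>0$ with $cS\subset S$ form a closed semigroup containing $\lambda^\Z$. Its image in the circle $(0,\infty)/\lambda^\Z$ is a closed subsemigroup, hence a subgroup. Taking $b=a_1\circ a_0^n\circ a_1$, we see that this subgroup contains the class of
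\[
a_1'(0)\,a_1'\bigl(\lambda^{-n}a_1(0)\bigr)
\]
for every $n$. Since $a_1(0)\ne0$ and $a_1'$ is not constant, these numbers form a convergent sequence with infinitely many distinct terms. So the subgroup is the whole circle. Thus $S$ contains a half-line, and $Y$ contains one of the two halves of $\Omega\setminus\R$.

If a non-empty relatively open subset of a Julia set lies in a smooth curve, then the Julia set lies in a circle \cite{EvS}. So $\Omega\cap\Theta^{-1}(J)$, which contains $0$, is not contained in $\R$. By Lemma~\ref{lemHorse}(c), it meets both halves of $\Omega\setminus\R$. Hence the interior of $X$ meets $J$, and Montel's theorem gives $X=\hC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthmArc}]
Suppose that $X\ne\hC$. By Proposition~\ref{propDrift}, siblings are almost surely aligned. By Proposition~\ref{propIsolation}, some $f^n(\gamma)$ contains the Cantor set $\Theta(\cC)$, which lies in the mirror $\Gamma$.

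If $\gamma$ is analytic, the map $t\mapsto(f^n\circ\gamma(t),\overline{f^n\circ\gamma(t)})$ extends holomorphically to a neighbourhood of $[0,1]$. It takes values in the algebraic curve $\Phi(R)$ for infinitely many $t\in[0,1]$, and so for all $t$. Its lift to $R$ is real, by uniqueness of lifts. Therefore $f^n(\gamma)\subset\phi(\hR)=\Gamma$.
\end{proof}

\medskip

We now drop the standing assumptions on $f$ and $\gamma$.

\begin{proof}[Proof of Theorem~\ref{mthmNice}]
We first check that every smooth arc is stretched. Let $r$ be as in the definition of shrinking, and choose $N$ so that the components of $f^{-N}(B(z,r))$ all have diameter less than $r/2$. A path of diameter at least $r$ can be cut into two paths of diameter at least $r/2$. The image of each of these under $f^N$ has diameter at least $r$. Every arc has an iterate of diameter at least $r$, so its length after $n$ steps is at least a constant multiple of $2^{n/N}$.

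Clearly (1) implies (2). Suppose that (2) holds. By Baire's theorem, some smooth arc has an orbit which is not dense. If $f$ is not Latt\`es, Theorem~\ref{mthmArc} provides a mirror. If $f$ is Latt\`es and no power of $a$ is real, lift a subarc to the torus. The directions of its iterates at a given interior point are dense in the circle. So the iterates accumulate on a line which is dense in the torus, a contradiction. Thus (3) holds.

Suppose that (3) holds. Let $\Gamma$ be a mirror, or, in the Latt\`es case, the projection of a closed geodesic through a fixed point of the torus map. In the latter case $a^p$ is real and preserves the lattice, so it is an integer. In both cases $f^p(\Gamma)\subset\Gamma$. The set $\bigcup_{j<p}f^j(\Gamma)$ is forward invariant and is a finite union of smooth arcs. It is the boundary of its complement, which is therefore a nice set as in (1).

For the last statement, an analytic arc containing no point with a dense orbit has a subarc whose orbit is not dense. By Theorem~\ref{mthmArc}, an iterate of the subarc lies in a mirror. The continuation argument at the end of the proof of Theorem~\ref{mthmArc} extends this to the whole arc.
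\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthmWiggly}]
Let $X\ne\hC$ be closed and forward invariant, and choose coordinates with $X\subset\C$. By Theorem~\ref{mthmNice}, $X$ contains no smooth arc.

Each component of $f^{-n}(B(z,r))$ has measure at least $d^{-n}\mu(B(z,r))$ and exponentially small diameter. So there is $\alpha>0$ such that $\mu(D(x,2^{-j}))\ge2^{-\alpha j}$ for all $x\in X$ and all large $j$. Call $j$ \emph{doubling} at $x$ if
\[
\mu(D(x,2^{1-j}))\le2^{2\alpha}\mu(D(x,2^{-j})).
\]
At each $x\in X$, the doubling $j$ have lower density at least $1/2$.

We claim that if $j_i\to\infty$ and $j_i$ is doubling at $x_i\in X$, then no limit of the sets $2^{j_i}(X-x_i)$ contains a segment in $\D$. Choose $k_i$ with
\[
1/(2d)<d^{k_i}\mu(D(x_i,2^{1-j_i}))\le1/2.
\]
By Lemma~\ref{lemNormal}(a), a subsequence of the maps $z\mapsto f^{k_i}(x_i+2^{-j_i}z)$ converges on $D(0,2)$. The limit is not constant, by the doubling inequality. It would map such a segment into $X$, so $X$ would contain a smooth arc. This proves the claim.

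Let $\gamma$ be a rectifiable curve parametrised by arc length, and suppose that $\gamma^{-1}(X)$ has positive measure. Take a density point $t$ of this set at which $|\gamma'(t)|=1$. Every limit of blow-ups of $X$ at $\gamma(t)$ contains a line through $0$, contradicting the claim. Now let $X$ be the set of points whose orbit avoids a given open disc, and let the disc run through a countable base. This proves the first statement.

Let $C$ be a non-degenerate continuum whose orbit has closure $X\ne\hC$. For $x\in C$, let $\beta(x,r)$ be the least number such that $C\cap D(x,r)$ lies within distance $r\beta(x,r)$ of some line. There is $\beta_0>0$ such that $\beta(x,2^{-j})\ge\beta_0$ whenever $x\in C$ and $j$ is large and doubling at $x$. Otherwise some limit of the sets $2^{j_i}(C-x_i)$ would meet $\D$ in a subset of a line. This limit contains a continuum joining $0$ to the circle $|z|=1/2$ inside $\D$, hence a segment, contrary to the claim.

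In particular, $C$ has no tangent at any point. Finally, Graczyk, Jones and Mihalache \cite[Theorems~1 and~3]{GJM} proved that a non-degenerate continuum has Hausdorff dimension greater than $1$ if, at each of its points $x$, the set of $j$ with $\beta(x,2^{-j})\ge\beta_0$ has positive lower density. This applies to $C$.
\end{proof}

\end{document}
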